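\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{\bf Backward SDEs with random convex generators: exact conditions for existence, uniqueness and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delbaen, Hu and Bao proved that, for a convex generator depending on $z$ only, quadratic growth is equivalent to well-posedness of the backward stochastic differential equation (BSDE), to strict monotonicity of the associated utility function, and to weak compactness and attainment in its dual representation. We consider an arbitrary predictable convex generator $g\ge0$ with $g(t,0)=0$, without growth or integrability assumptions. The equivalence then breaks up, and we find a necessary and sufficient condition for each property. Strict monotonicity amounts to quadratic growth along each path, well-posedness to a martingale condition, and compactness and attainment to both together. For finite $g$ we also determine when every bounded terminal value admits a bounded solution. This can happen for a superquadratic generator, and when it does not happen the generic terminal value has no bounded solution.
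\end{abstract}

\section{Introduction.}

Following Pardoux and Peng \cite{PP}, we look for adapted solutions $(Y,Z)$ of the scalar BSDE
\begin{equation}\label{bsde}
Y_t=\xi-\int_t^Tg(s,Z_s)\,ds+\int_t^TZ_s\,dB_s,\qquad 0\le t\le T,
\end{equation}
where $B$ is a Brownian motion and $\xi$ is bounded. Kobylanski \cite{K} solved this equation for generators of quadratic growth. Delbaen, Hu and Bao \cite{DHB} showed that one cannot go further when $g=g(z)\ge0$ is convex and $g(0)=0$. Their main theorem \cite[Theorem 2.2]{DHB} says that quadratic growth of $g$ is equivalent to each of the following: unique solvability for all bounded $\xi$; strict monotonicity of the utility function $U$ defined by the conjugate $f$ of $g$; weak compactness of the level sets of its penalty; and attainment of the infimum defining $U$.

Such generators describe only a small part of the time-consistent utility functions. By Delbaen, Peng and Rosazza Gianin \cite{DPR}, the general one corresponds to a function $f(t,\omega,x)$ that is random and has no prescribed growth. For random generators, the results known to us are of three kinds. Solutions exist for regular Markovian or path-dependent data \cite{R,MR,CS,CN}. Minimal supersolutions exist in great generality \cite{DHK} and have a dual representation; the paper \cite{DKRT}, which is the closest to our setting, proves this and gives a sufficient condition for them to be solutions. Finally, convex risk measures are represented by BSDEs under domination assumptions, see \cite{Zh} and \cite{FLRZ}. The latter paper characterizes the class $0\le g\le\frac\gamma2|z|^2$ with a constant $\gamma$. These results do not give necessary and sufficient conditions for the properties listed above.

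The first part of this paper gives such conditions for the whole class of \cite{DPR}. There are two of them, and neither implies the other. Condition (Q) asks for quadratic growth along each path, with coefficients that may depend on the whole path. Condition (M) asks that $\mathcal E(q\cdot B)$ be a true martingale whenever $\int_0^Tf(t,q_t)\,dt\le1$. We prove that (Q) is equivalent to strict monotonicity, that (M) is equivalent to well-posedness, and that compactness and attainment are equivalent to (Q) and (M) together. For finite $g$, the whole problem is well posed as soon as a single terminal value has exactly one bounded solution.

The second part concerns existence without uniqueness. In \cite{DHB}, a superquadratic generator always has a terminal value with no bounded solution. This is no longer so for random generators: with
$$g(t,z)=(T-t-|B_t|)^+\,|z|^4$$
every bounded $\xi$ has a bounded solution. We give an exact criterion (E) for finite $g$. It compares the probability that superquadratic growth is still to come with the mass that a stochastic exponential can still lose at bounded cost. If (E) fails, the solvable terminal values form a meagre subset of $L^\infty$.

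Two ideas come from \cite{DHB}: superquadratic growth allows large changes of measure at small cost, and a solution that starts too low may catch up later. Uniqueness proofs through a subgradient of $g$ appear in \cite{DHB,DHR}. The link between explosion and non-uniqueness goes back, for linear parabolic equations, to Khas'minskii \cite{Kh}; see Xing \cite{X} for strict local martingales in BSDEs. The key step here is to make this link quantitative in both directions (Lemmas \ref{gap} and \ref{catch}), with no integrability of $g$.

Section 2 introduces the utility functions, states the main theorem and proves the basic estimates. Section 3 studies superquadratic growth and completes the proof. Section 4 makes the conditions explicit in deterministic and Markovian cases. Results of \cite{DHB} are numbered as in the arXiv version.

\section{Dynamic Utility Functions and Backward SDEs.}

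Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ and $(\F_t)$ its augmented filtration. We write $L^\infty=L^\infty(\F_T)$, with norm $\|\cdot\|$. Stopping times take values in $[0,T]$ unless we say otherwise. In this filtration all martingales are continuous stochastic integrals and all stopping times are predictable. We use these facts, and the debut and section theorems \cite{DM}, freely.

Let $f:[0,T]\times\Omega\times\R^d\to[0,\infty]$ be measurable for the product of the predictable and Borel $\sigma$-fields, convex and lower semi-continuous in $x$, with $f(t,0)=0$. The generator and its Moreau envelopes are
$$g(t,z)=\sup_x\big(z\cdot x-f(t,x)\big),\qquad g_m(t,z)=\max_x\Big(z\cdot x-f(t,x)-\frac{|x|^2}{2m}\Big).$$
We often omit $t$. By measurable projection we may assume, after changing $f$ on a $dt\otimes P$-null set, that the processes $g_m(\cdot,z)$ are predictable. We have $g_m\uparrow g$, each $g_m$ is $C^1$ in $z$, and the maximizer $p=\nabla g_m(z)$ satisfies
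\begin{equation}\label{moreau}
|p|\le m|z|,\qquad z\cdot p-f(p)\ge g_m(z)\ge0.
\end{equation}
We call $g$ \emph{finite} if $g(t,\omega,\cdot)$ is real valued for almost every $(t,\omega)$. In that case $\nabla g_m(z)$ converges to a subgradient of $g$ at $z$. So every predictable $Z$ has a predictable subgradient $p$, for which $g(Z)+f(p)=Z\cdot p$.

A \emph{forward process} is a process
$$F_t=F_0+\int_0^tg(Z_s)\,ds-\int_0^tZ_s\,dB_s,\qquad \int_0^T\big(|Z_s|^2+g(Z_s)\big)\,ds<\infty\ \text{ a.s.},$$
with $Z$ predictable. Forward processes can be stopped, and their increments can be pasted at stopping times. A \emph{bounded solution} of BSDE $(g,\xi)$ is a bounded forward process $Y$ with $Y_T=\xi$. It is a bounded submartingale, so $E\int_0^T(|Z|^2+g(Z))\,ds<\infty$, as is required in \cite{DHB}.

The \emph{energy} of a predictable process $q$ is $\int_0^T|q_t|^2dt$ and its \emph{cost} is $\int_0^Tf(q_t)\,dt$. We call $q$ a \emph{control} if its energy is a.s.\ finite. We then put $L^q=\mathcal E(q\cdot B)$ and define its \emph{defect}
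$$\delta^q_t=1-E[L^q_T|\F_t]/L^q_t.$$
This process is continuous, takes values in $[0,1]$, and vanishes at $T$. We have $\delta^q_0=0$ if and only if $L^q$ is a martingale, and in that case we write $dQ^q=L^q_T\,dP$. If $q$ vanishes on $[0,\sigma]$, then $\delta_0^q=E[\delta^q_\sigma]$. If the energy is at most $R$, then $L^q$ is a martingale and
\begin{equation}\label{moments}
E[(L^q_T)^2]\le e^R,\qquad E[1/L^q_T]\le e^R.
\end{equation}
A control is \emph{tame} if its energy and its cost belong to $L^\infty$.

For $\xi\in L^\infty$ define
\begin{equation}\label{U}
U_t(\xi)=\essinf\{J_t(q)\mid \delta_0^q=0\},\qquad J_t(q)=E_{Q^q}\Big[\xi+\int_t^Tf(q_s)\,ds\,\Big|\,\F_t\Big].
\end{equation}
By the main theorem of \cite{DPR}, every dynamic concave utility that is time consistent, local and continuous from above, and that gives zero penalty to $P$, has this form. The next two statements are essentially known \cite{DHB,DKRT}. We indicate their proofs because $f$ is random here.

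\begin{proposition}\label{basic}
The process $U=U(\xi)$ has a c\`adl\`ag version, bounded by $\|\xi\|$, with the following properties.
\begin{enumerate}
\item[1)] $U_t$ is the decreasing limit of $J_t(q^k)$ for some tame controls $q^k$ vanishing on $[0,t]$. For every tame $q$, $U+\int_0^\cdot f(q)\,ds$ is a $Q^q$-submartingale.
\item[2)] $U=F+C$, where $F$ is a forward process and $C$ is nondecreasing and c\`adl\`ag with $C_0=0$.
\item[3)] Every bounded solution $Y$ of BSDE $(g,\xi)$ satisfies $Y\le U$.
\item[4)] $|U(\xi)-U(\xi')|\le\|\xi-\xi'\|$, and $U_\tau(\xi+\eta)=U_\tau(\xi)+\eta$ for every stopping time $\tau$ and $\eta\in L^\infty(\F_\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $q$ with $\delta^q_0=0$, let $\theta_n=\inf\{s\ge t\mid\int_t^s(|q|^2+f(q))\,du>n\}\wedge T$. The control $q1_{(t,\theta_n]}$ is tame and
$$J_t(q1_{(t,\theta_n]})\le J_t(q)+2\|\xi\|\,Q^q(\theta_n<T|\F_t).$$
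The last term tends to $0$ on $\{J_t(q)<\infty\}$, so tame controls suffice in (\ref{U}). Pasting along sets of $\F_t$ shows that the family is directed downwards, and pasting at time $t$ then gives the submartingale property. For $q=0$ this yields $U_{t+}\ge U_t$. Letting $s\downarrow t$ in $U_s\le J_s(q)$ yields the converse. This proves 1) and the existence of the version.

Write the Doob--Meyer decomposition as $U=U_0+A-\int Z\,dB$. By 1) and Girsanov's theorem, $dA\ge(Z\cdot q-f(q))\,dt$ for tame $q$. Take $q=\nabla g_m(Z)$, suitably stopped, and let $m\to\infty$. By (\ref{moreau}) we get $dA\ge g(Z)\,dt$, which is 2). Point 3) holds because $Y+\int f(q)\,ds$ is a bounded $Q^q$-submartingale for tame $q$. Point 4) follows from (\ref{U}) and right continuity.
\end{proof}

Let $Q\ll P$ have density process $L$, and write $dL=Lq\,dB$ with $q=0$ on $\{L=0\}$. The penalty of $Q$ is $C_0(Q)=E_Q\int_0^Tf(q)\,dt=E\int_0^TLf(q)\,dt$.

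\begin{lemma}\label{penalty}
$C_0$ is convex and weakly lower semi-continuous on the set of densities in $L^1$, and
\begin{equation}\label{dual}
U_0(\xi)=\inf\{E_Q[\xi]+C_0(Q)\mid Q\ll P\}.
\end{equation}
\end{lemma}

\begin{proof}
Convexity follows from that of $(l,v)\mapsto lf(v/l)$. If densities converge in $L^1$, then along a subsequence $L^k\to L$ and $L^kq^k\to Lq$ almost everywhere. Fatou's lemma gives lower semi-continuity in norm, hence weakly. For (\ref{dual}), use $C_0(\lambda Q+(1-\lambda)P)\le\lambda C_0(Q)$ and let $\lambda\uparrow1$.
\end{proof}

We measure the growth of $g$ by the predictable processes
\begin{equation}\label{alpha}
\alpha^n_t=\sup_z\big(g(t,z)-n|z|^2\big)=\sup_x\Big(\frac{|x|^2}{4n}-f(t,x)\Big)\in[0,\infty],\qquad n\ge1.
\end{equation}

\begin{definition}
An interval $[s,t]$ is \emph{quadratic} (for a given $\omega$) if $\int_s^t\alpha^n_u\,du<\infty$ for some $n$. A time $t\in(0,T]$ is \emph{singular} if no interval $[s,t]$ with $s<t$ is quadratic. We denote by $S$ the random set of singular times, and put $\ell=\sup S$, with $\sup\emptyset=-\infty$.
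\end{definition}

The set $S$ is predictable, since it suffices to use rational $s$. It is closed under increasing limits, so $\ell\in S$ whenever $S\ne\emptyset$. If $S=\emptyset$, then all but countably many times lie in the interior of a quadratic interval. Hence $g$ is finite if $S=\emptyset$ a.s. Our conditions are the following.

\begin{itemize}
\item[\bf(Q)] Almost surely, $[0,T]$ is quadratic. That is, $g(t,z)\le\alpha_t+\gamma|z|^2$ for a finite random variable $\gamma$ and a process $\alpha$ with integrable paths.
\item[\bf(M)] For every control $q$ of cost at most $1$, $L^q$ is a martingale.
\item[\bf(E)] There is a constant $K\ge1$ with the following property. For every stopping time $\sigma$ there is a control $q$, vanishing on $[0,\sigma]$ and of cost at most $K$, such that
$$P(\ell\ge\sigma)\le K\big(1-E[L^q_T]\big).$$
\end{itemize}

Condition (M) extends to all controls of bounded cost: cut the control at the times when its accumulated cost reaches $1,2,\dots$, and condition successively.

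We can now state the main theorem.

\begin{theorem}\label{main}
Let $U$ be defined by (\ref{U}).
\begin{enumerate}
\item[(a)] $U_0$ is strictly monotone if and only if {\rm(Q)} holds.
\item[(b)] BSDE $(g,\xi)$ has exactly one bounded solution for every $\xi\in L^\infty$ if and only if {\rm(M)} holds. If $g$ is finite, this is the case as soon as one $\xi\in L^\infty$ has exactly one bounded solution.
\item[(c)] The following are equivalent:
\begin{enumerate}
\item[1.] {\rm(Q)} and {\rm(M)} hold;
\item[2.] for every $\xi\in L^\infty$, the infimum in (\ref{dual}) is attained by some $Q\sim P$;
\item[3.] for every $\xi\in L^\infty$, it is attained by some $Q\ll P$;
\item[4.] for every $k>0$, the set $\{Q\mid C_0(Q)\le k\}$ is weakly compact.
\end{enumerate}
\item[(d)] $U(\xi)$ solves BSDE $(g,\xi)$ for every $\xi\in L^\infty$ if and only if $U(\xi)$ is continuous for every $\xi\in L^\infty$, if and only if $S=\emptyset$ a.s.
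\item[(e)] Let $g$ be finite. BSDE $(g,\xi)$ has a bounded solution for every $\xi\in L^\infty$ if and only if {\rm(E)} holds. If {\rm(E)} fails, the set of $\xi$ that have one is meagre in $L^\infty$.
\end{enumerate}
Moreover, each of {\rm(Q)} and {\rm(M)} implies $S=\emptyset$ a.s., which in turn implies {\rm(E)}.
\end{theorem}

When $g=g(z)$, all these conditions reduce to quadratic growth (Proposition \ref{det}), and we recover \cite[Theorem 2.2]{DHB}. In general none of the implications in the last sentence can be reversed, and finiteness of $g$ cannot be dropped where it is assumed; see Section 4. The proof is completed in Section \ref{end}. We begin with three lemmas. The first shows that $C$ can increase only because of singular times.

\begin{lemma}\label{flat}
Let $U(\xi)=F+C$ as in Proposition \ref{basic}. Almost surely, $C_t=C_s$ for all $s<t$ such that $(s,t]\cap S=\emptyset$.
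\end{lemma}

\begin{proof}
Let $Z$ be the integrand of $F$. Fix a rational $s$ and integers $n,K$, and put
$$\rho=\inf\Big\{t\ge s\ \Big|\int_s^t(\alpha^n+2n|Z|^2)\,du>K\Big\}\wedge T .$$
Take $q^k$ as in Proposition \ref{basic}, 1) for the time $s$, and write $Q^k=Q^{q^k}$. Then
$$E[J_s(q^k)-U_s]=E_{Q^k}\Big[\int_s^T\big(g(Z)-Z\cdot q^k+f(q^k)\big)\,du+C_T-C_s\Big]\longrightarrow0.$$
The integrand is nonnegative, and by (\ref{alpha}) it is at least $|q^k|^2/(8n)-\alpha^n-2n|Z|^2$. Let $R=8n(K+1)$, and let $\theta_k$ be the minimum of $\rho$ and the time when the energy of $q^k$ reaches $R$. On $\{\theta_k<\rho\}$ the integral is at least $1$, so $Q^k(\theta_k<\rho)\to0$. Also $Q^k(A)\to0$ for $A=\{C_\rho-C_s>\e\}$, $\e>0$. By Cauchy--Schwarz and (\ref{moments}),
$$P(A)^2\le e^RE\big[L^{q^k}_{\theta_k}1_A\big]\le e^R\big(Q^k(\theta_k<\rho)+Q^k(A)\big)\longrightarrow0.$$
So $C_\rho=C_s$. Hence, almost surely, $C$ is constant on every quadratic interval with rational left end point.

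Now let $(s,t]\cap S=\emptyset$ and $r=\min\{u\in[s,t]\mid C_u=C_t\}$. If $r>s$, then $r\notin S$, so $C$ is constant on a left neighbourhood of $r$. This contradicts the definition of $r$.
\end{proof}

The second lemma replaces integrability assumptions on $g$.

\begin{lemma}\label{trunc}
Let $V$ be a continuous semimartingale, $\varphi\ge0$ a finite predictable process and $\e>0$. There is a predictable set $\Gamma$ such that, almost surely, $\varphi1_\Gamma$ has bounded paths and $|\int_s^t1_{\Gamma^c}\,dV|\le\e$ for all $s\le t$.
\end{lemma}

\begin{proof}
By dominated convergence for stochastic integrals, we can choose $N_k$, $k\ge1$, such that $I^k=\int1_{\{\varphi>N_k\}}dV$ satisfies $P(\sup_t|I^k_t|\ge\e2^{-k-2})\le2^{-k}$. Let $\rho_0=0$ and
$$\rho_k=\inf\{t\ge\rho_{k-1}\mid|I^k_t-I^k_{\rho_{k-1}}|\ge\e2^{-k-1}\}\wedge T.$$
Then $P(\rho_k<T)\le2^{-k}$, so $\rho_k=T$ for large $k$, almost surely. The set $\Gamma=\bigcup_k\big((\rho_{k-1},\rho_k]\cap\{\varphi\le N_k\}\big)$ makes $\varphi1_\Gamma$ pathwise bounded, and $|\int_0^t1_{\Gamma^c}dV|\le\e/2$ for all $t$.
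\end{proof}

The third lemma bounds the distance from a solution to $U$ by a defect.

\begin{lemma}\label{gap}
Let $g$ be finite and let $Y$ be a solution of BSDE $(g,\xi)$ with $|Y|\le M$, where $M\ge1$. For every stopping time $\tau$ and $\e\in(0,1]$ there is a control $q$, vanishing on $[0,\tau]$ and of cost at most $K=6M^2/\e$, such that
$$U_\tau(\xi)-Y_\tau\le2\e+2M\delta^q_\tau.$$
\end{lemma}

\begin{proof}
Let $Z$ be the integrand of $Y$ and $p$ a predictable subgradient at $Z$. Apply Lemma \ref{trunc} with $V=Y$ and $\varphi=|p|+f(p)$. Let $\theta$ be the time when the cost of $p1_\Gamma1_{(\tau,T]}$ reaches $K$, or $T$ if it does not, and put $q=p1_\Gamma1_{(\tau,\theta]}$. Let $\theta_n$ be the minimum of $\theta$ and the time when the energy of $q$ reaches $n$. The control $q1_{[0,\theta_n]}$ is tame. Denote its measure by $Q^n$ and its cost by $c_n$.

On $\Gamma$ we have $dY+f(p)\,dt=-Z\,(dB-p\,dt)$. So $\int1_{\Gamma}1_{(\tau,\theta_n]}(dY+f(p)\,dt)$ is a $Q^n$-local martingale. It is bounded, and therefore
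$$E_{Q^n}[Y_{\theta_n}+c_n|\F_\tau]\le Y_\tau+\e .$$
In particular $E_{Q^n}[c_n|\F_\tau]\le3M$. On the other hand $U_\tau\le E_{Q^n}[U_{\theta_n}+c_n|\F_\tau]$. Since $U-Y\le2M$ and $U_T=Y_T$, we obtain
$$U_\tau-Y_\tau\le\e+2M\,Q^n(\theta_n<T|\F_\tau).$$
On $\{\theta_n=\theta<T\}$ we have $c_n=K$, so this event has conditional $Q^n$-probability at most $3M/K$. Finally,
$$Q^n(\theta_n<\theta|\F_\tau)=1-E[L^q_T1_{\{\theta_n=\theta\}}|\F_\tau]\longrightarrow\delta^q_\tau .\qedhere$$
\end{proof}

\section{Backward SDEs with superquadratic growth.}

\subsection{Singular times}

On an interval that is not quadratic, a large energy can be obtained at a small cost.

\begin{lemma}\label{cheap}
Let $\sigma\le\tau$ be stopping times and $D$ an event on which $[\sigma,\tau]$ is not quadratic. For all $R>0$ and $\e\in(0,1)$ there is a control $q$ vanishing outside $(\sigma,\tau]$, of energy at most $R$ and cost at most $\e$, such that
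$$P\Big(D\cap\Big\{\int_0^T|q|^2dt<R\Big\}\Big)\le\e.$$
If $R=R(\e):=16\log(1/\e)$, then moreover $P(D\cap\{L^q_T>\e\})\le2\e$.
\end{lemma}

\begin{proof}
Fix $n\ge R/(4\e)$. Enumerate as $p^1=0,p^2,\dots$ the bounded predictable processes $\nabla g_m(\cdot,z)$, with $m\ge1$ and $z$ rational. For $p=\nabla g_m(z)$, (\ref{moreau}) gives $|p|^2/(4n)-f(p)\ge g_m(z)-n|z|^2$. Hence
$$\alpha^n=\sup_i\big(|p^i|^2/(4n)-f(p^i)\big).$$
Let $x^j$ be, at each $(t,\omega)$, the first of $p^1,\dots,p^j$ that maximizes this expression. Then $f(x^j)\le|x^j|^2/(4n)$ and $\liminf_j|x^j|^2\ge4n\alpha^n$. By Fatou's lemma, $\int_\sigma^\tau|x^j|^2dt\to\infty$ on $D$. For large $j$, the control $x^j1_{(\sigma,\tau]}$, stopped when its energy reaches $R$, has the required properties.

For the last assertion, use $(L^q_T)^{1/2}=L^{q/2}_T\exp(-\frac18\int_0^T|q|^2dt)$. By Markov's inequality, the event that the energy equals $R$ and $L^q_T>e^{-R/8}=\e^2$ has probability at most $e^{R/16}e^{-R/8}=\e$.
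\end{proof}

\begin{lemma}\label{jump}
1) If {\rm(Q)} fails, there is an event $A$ with $P(A)>0$ and $U_0(1_A)=0$.

2) Let $\tau$ be a stopping time with $P(\tau\in S)>0$, and let $\xi\in L^\infty$. There is $A\in\F_\tau$ with $P(A)\ge\frac12P(\tau\in S)$ such that, for every $c\ge0$,
$$U_\tau(\xi+c1_A)-U_{\tau-}(\xi+c1_A)\ge c1_A .$$
\end{lemma}

\begin{proof}
Let $D$ be the event that $[0,T]$ is not quadratic in case 1), and $D=\{\tau\in S\}$ in case 2). Put $\e_k=2^{-k-2}P(D)$ and $R_k=R(\e_k)$ for $k\ge1$.

1) Lemma \ref{cheap} on $[0,T]$, with parameters $R_k,\e_k$, gives controls $q^k$. Put $\Lambda_k=L_T^{q^k}$ and $A=\bigcap_k\{\Lambda_k\le\e_k\}$. Then $P(A)\ge P(D)/2$, and $0\le U_0(1_A)\le E[\Lambda_k1_A]+\e_k\le2\e_k$ for all $k$.

2) We have $\tau>0$ a.s., since $\F_0$ is trivial. Let $\eta=U_\tau(\xi)$ and $N_t=E[\eta|\F_t]$. As $N$ is continuous, we can choose stopping times $\tau_k\uparrow\tau$, $\tau_k<\tau$, such that $e^{R_k/2}\|\eta-N_{\tau_k}\|_{L^2}\to0$. Apply Lemma \ref{cheap} on $[\tau_k,\tau]$ and define $\Lambda_k$ and $A$ as before. Then $A\in\F_\tau$, $P(A)\ge P(D)/2$ and $U_\tau(\xi+c1_A)=\eta+c1_A$. By Proposition \ref{basic}, 1),
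\begin{align*}
U_{\tau_k}(\xi+c1_A)&\le E[\Lambda_k(\eta+c1_A)|\F_{\tau_k}]+\e_k\\
&\le N_{\tau_k}+E\big[\Lambda_k|\eta-N_{\tau_k}|\,\big|\,\F_{\tau_k}\big]+(c+1)\e_k.
\end{align*}
By (\ref{moments}), the right-hand side tends to $\eta$ in $L^1$. Thus $U_{\tau-}(\xi+c1_A)\le\eta$.
\end{proof}

Singular times also allow a stochastic exponential to lose mass.

\begin{lemma}\label{loss}
For every stopping time $\sigma$ there is a control $q$, vanishing on $[0,\sigma]$ and of cost at most $1$, such that $\delta^q_0\ge\frac12P(\ell>\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $\pi:=P(\ell>\sigma)>0$. By the section theorem, there is a stopping time $\tau\ge\sigma$ such that $D=\{\tau\in S,\ \tau>\sigma\}$ has probability greater than $2\pi/3$. Take a sequence announcing $\tau$ and replace its terms by their maxima with $\sigma$. They remain smaller than $\tau$ on $D$.

{\bf Step 1.} We choose a subsequence $(\rho_k)_{k\ge1}$ of these times, and controls $q^k$, recursively. Given $\rho_k$, apply Lemma \ref{cheap} on $[\rho_k,\tau]$ with $R=1$ and $\e=2^{-k}$, and stop the resulting control at a sufficiently late term $\rho_{k+1}$. We obtain $q^k$ vanishing outside $(\rho_k,\rho_{k+1}]$, of energy at most $1$ and cost at most $2^{-k}$, such that
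$$G_k=\Big\{\int_0^T|q^k|^2dt>\tfrac12\Big\}\quad\text{satisfies}\quad P(D\setminus G_k)\le2^{1-k}.$$
Put $\Lambda_k=L^{q^k}_T$. These variables are bounded in $L^2$ and $E[\Lambda_k|\F_{\rho_k}]=1$. For $\eta\in L^2(\F_\tau)$ we have $E[\eta|\F_{\rho_k}]\to\eta$ in $L^2$, and so $E[\eta\Lambda_k]\to E[\eta]$. If $\eta$ vanishes outside $D$, then also $E[\eta\Lambda_k1_{G_k}]\to E[\eta]$.

Starting from $\eta=1_D$, we can therefore choose $k_1<k_2<\cdots$ such that, with $M_m=\prod_{j\le m}\Lambda_{k_j}\in L^2$ and $H_m=\bigcap_{j\le m}G_{k_j}$,
$$E[1_DM_m1_{H_m}]>2\pi/3\qquad\text{for all }m .$$

{\bf Step 2.} The process $\bar q=\sum_jq^{k_j}$ has cost at most $1$, and finite energy on each $[0,\rho_k]$. Its stochastic exponential extends to a continuous nonnegative supermartingale $L$, constant after $\tau$, with $L_T=0$ wherever the energy is infinite. In particular $L_T=0$ on $\bigcap_mH_m$. Since $E[M_m]=1$,
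$$E[L_T]=\lim_mE[L_T1_{H_m^c}]\le\sup_mE[M_m1_{H_m^c}]\le1-2\pi/3 .$$
Let $q$ be $\bar q$ stopped when $L$ reaches $\pi/6$. Then $q$ has finite energy and $L^q_T\le L_T+\pi/6$. Hence $\delta^q_0\ge\pi/2$.
\end{proof}

\subsection{Non-existence of the solution}

\begin{theorem}[Non-existence]\label{nonex}
Let $g$ be finite. If {\rm(E)} fails, the set of $\xi$ for which BSDE $(g,\xi)$ has a bounded solution is meagre in $L^\infty$.
\end{theorem}

\begin{proof}
Suppose that this set is not meagre. Let $\mathcal D_M$ be the set of $\xi$ that have a solution bounded by $M$. For some integer $M\ge1$, the closure of $\mathcal D_M$ contains a closed ball, with centre $\xi_0$ and radius $c\in(0,1]$ say. We verify (E).

Let $\sigma$ be a stopping time with $P(\ell\ge\sigma)>0$. The section theorem gives a stopping time $\tau\ge\sigma$ with $P(\tau\in S)\ge\frac12P(\ell\ge\sigma)$. Let $A$ be the event that Lemma \ref{jump}, 2) associates with $\tau$ and $\xi_0$. Choose $\xi\in\mathcal D_M$ with $\|\xi-\xi_0-c1_A\|\le c/8$, and a solution $Y$ of BSDE $(g,\xi)$ bounded by $M$.

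Since $Y$ is continuous and $Y\le U(\xi)$, Proposition \ref{basic}, 4) gives
$$U_\tau(\xi)-Y_\tau\ge U_\tau(\xi)-U_{\tau-}(\xi)\ge3c/4\qquad\text{on }A.$$
Apply Lemma \ref{gap} with $\e=c/8$. It provides a control $q$ vanishing on $[0,\tau]$, of cost at most $48M^2/c$, with $\delta^q_\tau\ge c/(4M)$ on $A$. Therefore
$$\delta^q_0=E[\delta^q_\tau]\ge\frac{c}{4M}P(A)\ge\frac{c}{16M}P(\ell\ge\sigma).$$
So (E) holds with $K=48M^2/c$.
\end{proof}

\subsection{Non-uniqueness of the solution}

The next lemma goes in the direction opposite to Lemma \ref{gap}: a defect allows a forward process to make a sure gain.

\begin{lemma}\label{catch}
Let $g$ be finite, $q$ a control of cost at most $K$, and $\lambda>0$. There is a forward process $F$ with $F_0=0$ such that
$$F_t-F_s\ge\lambda(\delta^q_s-\delta^q_t)-K-1\qquad\text{for all }s\le t.$$
\end{lemma}

\begin{proof}
The process $V=\lambda(1-\delta^q)$ is the quotient of a martingale by $L^q$. By It\^o's formula, $dV=-z\,(dB-q\,dt)$ for a predictable $z$ with $\int_0^T|z|^2dt<\infty$. Apply Lemma \ref{trunc} to $V$, with $\varphi=g(z)$ and $\e=1$. Let $F$ be the forward process with integrand $z1_\Gamma$. Since $g(z)\ge z\cdot q-f(q)$, we have $dF\ge1_\Gamma\,dV-f(q)\,dt$. Integrate over $(s,t]$.
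\end{proof}

\begin{theorem}[Non-uniqueness]\label{nonun}
Let $g$ be finite and suppose that {\rm(M)} fails. If BSDE $(g,\xi)$ has a bounded solution $Y$, then for every $y<Y_0$ it has a bounded solution starting from $y$.
\end{theorem}

\begin{proof}
Take a control $q$ of cost at most $1$ with $\delta^q_0>0$, and $\lambda>0$ such that $y+\lambda\delta^q_0-2\ge\|\xi\|$. With $F$ from Lemma \ref{catch}, we have $y+F\ge y-\lambda-2$ and $y+F_T\ge Y_T$. So $y+F$ meets $Y$ at some time in $[0,T]$. The process that equals $y+F$ until the first such time, and $Y$ afterwards, is a bounded solution.
\end{proof}

\subsection{Existence of the solution}

\begin{theorem}[Existence]\label{ex}
Let $g$ be finite and suppose that {\rm(E)} holds. For every $\xi\in L^\infty$, BSDE $(g,\xi)$ has a bounded solution with $Y_0=U_0(\xi)$.
\end{theorem}

\begin{proof}
The solution will follow $U(\xi)$ until a singular time makes it fall behind, and will then catch up by means of Lemma \ref{catch}. The main point is that this happens only finitely often. There are three steps.

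{\bf Step 1.} \emph{A countable family of controls.}
Let $K$ be the constant in (E). The space of continuous processes is separable for uniform convergence in probability. So there are controls $q^k$ of cost at most $K$ whose defects $\delta^k$ are dense among the defects of all such controls. We claim that, for every stopping time $\sigma$ and every $D\in\F_\sigma$ contained in $\{\ell\ge\sigma\}$,
\begin{equation}\label{cover}
\sup_k\delta^k_\sigma\ge1/K\qquad\text{a.s. on }D.
\end{equation}
Otherwise $D'=D\cap\{\sup_k\delta^k_\sigma<1/K\}$ has positive probability. By density, $\delta^q_\sigma<1/K$ a.s.\ on $D'$ for every control $q$ of cost at most $K$. Apply (E) to the stopping time $\sigma'$ equal to $\sigma$ on $D'$ and to $T$ elsewhere. The control $q$ that it provides satisfies
$$P(D')\le P(\ell\ge\sigma')\le KE[\delta^q_{\sigma'}]=KE[\delta^q_\sigma1_{D'}]<P(D'),$$
a contradiction.

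Put $a=\|\xi\|$, $\lambda=2K(2a+K+2)$, and
$$V^k=a+K+1-\lambda\delta^k,\qquad W^N=\min_{k\le N}V^k.$$
These processes are continuous, are at least $a-\lambda$, and are at least $a$ at time $T$. In the situation of (\ref{cover}), almost surely on $D$ some $k$ satisfies $V^k_\sigma<-a-1$. Let $F^k$ be the forward process that Lemma \ref{catch} associates with $q^k$ and $\lambda$.

{\bf Step 2.} \emph{The construction.}
Write $U=U(\xi)=F+C$. Put $\sigma_1=0$ and $Y_0=U_0$. Round $j$ starts at a stopping time $\sigma_j$ with $Y_{\sigma_j}=U_{\sigma_j}$. From then on we let $Y$ follow the increments of $F$, so that
$$Y_t=U_t-(C_t-C_{\sigma_j})\le U_t.$$
Let $\tau_j=\inf\{t\ge\sigma_j\mid t\in S\}$, with $\inf\emptyset=\infty$. If $\tau_j=\infty$, then $Y=U$ on $[\sigma_j,T]$ by Lemma \ref{flat}. The construction then ends with $Y_T=\xi$, and we set $\tau_i=\infty$ for $i>j$.

Suppose that $\tau_j\le T$. By Lemma \ref{flat}, $Y=U$ on $[\sigma_j,\tau_j)$, and by continuity $Y_{\tau_j}\ge-a$. Since $\ell\ge\tau_j$, Step 1 gives a least $N_j\ge j$ with $W^{N_j}_{\tau_j}<-a-1$. We keep following $F$ until
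$$\theta_j=\inf\{t\ge\tau_j\mid Y_t\le W^{N_j}_t\}.$$
We have $\theta_j\le T$, because following $F$ until $T$ would give $Y_T\le\xi\le W_T^{N_j}$. At time $\theta_j$ we have $Y_{\theta_j}=W^{N_j}_{\theta_j}=V^k_{\theta_j}$ for some $k\le N_j$. We take the least such $k$, which is $\F_{\theta_j}$-measurable.

After $\theta_j$ we let $Y$ follow the increments of $F^k$. By Lemma \ref{catch},
$$Y_t\ge V^k_t-K-1=a-\lambda\delta^k_t.$$
At time $T$ this lower bound is $a\ge U_T$. Hence $\sigma_{j+1}=\inf\{t\ge\theta_j\mid Y_t\ge U_t\}$ is at most $T$. Since $Y_{\theta_j}\le U_{\theta_j}$, $Y$ is continuous and $U$ jumps only upwards, we have $Y_{\sigma_{j+1}}=U_{\sigma_{j+1}}$. This starts the next round. Throughout the construction,
$$a-\lambda\le Y\le U\le a .$$

{\bf Step 3.} \emph{There are only finitely many rounds.}
Let $D=\bigcap_j\{\tau_j\le T\}$ and $\sigma=\lim_j(\tau_j\wedge T)$. Then $D\in\F_\sigma$, and on $D$ we have $\ell\ge\sigma$ and $\theta_j\to\sigma$. By Step 1, almost surely on $D$ there is $k$ with $V^k_\sigma<-a-1$. Since $N_j\ge j$ and $V^k$ is continuous, for all large $j$ we get
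$$Y_{\theta_j}=W^{N_j}_{\theta_j}\le V^k_{\theta_j}<-a-1,\qquad\text{whereas}\qquad Y_{\sigma_{j+1}}\ge-a.$$
So on $D$ the process $Y$ makes infinitely many upcrossings of $[-a-1,-a]$.

However, $Y$ stopped at the end of round $j$ is a forward process bounded by $\lambda$, hence a submartingale. By Doob's inequality, its expected number of upcrossings is bounded independently of $j$. Therefore $P(D)=0$. Almost every path of $Y$ thus consists of finitely many pieces of forward processes. So $Y$ is a bounded forward process with $Y_T=\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Clearly (Q) implies $S=\emptyset$ a.s., and this implies (E) with $q=0$. Lemma \ref{loss} with $\sigma=0$ shows that (M) implies $S=\emptyset$ a.s. Part (e) consists of Theorems \ref{nonex} and \ref{ex}, together with Baire's theorem.

\medskip
\emph{Part (d).} If $S=\emptyset$ a.s., then $C=0$ by Lemma \ref{flat}. So $U(\xi)$ is a solution, and in particular it is continuous. Otherwise the section theorem gives $\tau$ with $P(\tau\in S)>0$, and Lemma \ref{jump}, 2) gives a discontinuous $U(1_A)$.

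\medskip
\emph{Part (a).} If (Q) fails, Lemma \ref{jump}, 1) shows that $U_0$ is not strictly monotone. Assume (Q). Then $g$ is finite, and $U(\xi)$ is a solution by (d). Let $Z$ be its integrand and $p$ a predictable subgradient at $Z$. From (\ref{alpha}) and $f(p)\le Z\cdot p$ we get
\begin{equation}\label{sub}
|p|^2\le8n\alpha^n+16n^2|Z|^2\qquad\text{for all }n.
\end{equation}
So $p$ is a control, and its cost is a.s.\ finite. Let $\eta\le\xi$ and let $Z'$ be the integrand of $U(\eta)$. Since $g(Z)-g(Z')\le p\cdot(Z-Z')$, the process $L^p(U(\xi)-U(\eta))$ is a nonnegative local supermartingale. If it starts from $0$, it vanishes identically. As $L^p_T>0$, this forces $\xi=\eta$.

\medskip
\emph{Part (b).} Assume (M). Then $S=\emptyset$ a.s., so $g$ is finite and $U(\xi)$ is a solution. For any bounded solution $Y$, Lemma \ref{gap} gives $U_t(\xi)-Y_t\le2\e$ for all $t$ and $\e$. With Proposition \ref{basic}, 3) we conclude that $Y=U(\xi)$.

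If $g$ is finite and some $\xi$ has exactly one bounded solution, then (M) holds by Theorem \ref{nonun}. It remains to show that well-posedness for all $\xi$ forces $g$ to be finite. We show that it forces $S=\emptyset$ a.s.

If not, Lemma \ref{jump}, 2) gives $\tau$ and $A\in\F_\tau$ with $P(A)>0$ and $U_{\tau-}(1_A)\le0$. The solution $Y$ of BSDE $(g,1_A)$ then satisfies $Y_\tau\le0$ and $Y_T=1$ on $A$. For $u\in[0,1]$, let $\rho_u=\inf\{t\ge\tau\mid Y_t=u\}$ on $A$, and $\rho_u=T$ elsewhere. The processes
$$Y_{t\wedge\rho_{1/2}}-Y_{t\wedge\rho_0}\qquad\text{and}\qquad Y_{t\wedge\rho_1}-Y_{t\wedge\rho_{1/2}}$$
are bounded solutions of BSDE $(g,\frac121_A)$. They differ on $A$ at time $\rho_{1/2}$, a contradiction.

\medskip
\emph{Part (c).} $1\Rightarrow2$: Let $p$ be the control in (\ref{sub}), and $\theta_K$ the time when its cost reaches $K$, or $T$ if it does not. By (M), $p1_{[0,\theta_K]}$ defines a probability $Q^K\sim P$. The process $X=U(\xi)+\int_0^\cdot f(p)\,ds$ satisfies $dX=-Z(dB-p\,dt)$. Stopped at $\theta_K$, it is a bounded $Q^K$-martingale, so $KQ^K(\theta_K<T)\le2\|\xi\|$. Hence
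$$E[L^p_T]\ge Q^K(\theta_K=T)\longrightarrow1,$$
and $Q^p\sim P$ is a probability. Under $Q^p$, $X$ is a local martingale bounded from below. Thus $E_{Q^p}[\xi]+C_0(Q^p)\le U_0(\xi)$.

$2\Rightarrow3$ is trivial.

$3\Rightarrow4$: As in \cite{DHB}, we use the following form of James' theorem, due to Jouini, Schachermayer and Touzi \cite{JST}. Let $L^1$ be separable, let $u$ be a concave monetary utility function on $L^\infty$ with the Fatou property, and put $c(Q)=\sup_\xi(u(\xi)-E_Q[\xi])$. If the infimum $u(\xi)=\inf_{Q\ll P}(E_Q[\xi]+c(Q))$ is attained for every $\xi$, then the sets $\{c\le k\}$ are uniformly integrable.

For $u=U_0$, (\ref{dual}) gives the Fatou property and $c\le C_0$. So a minimizer in (\ref{dual}) is also a minimizer for $c$. Hence $\{C_0\le k\}\subseteq\{c\le k\}$ is uniformly integrable. It is weakly closed by Lemma \ref{penalty}.

$4\Rightarrow1$: Let $q$ be a control of cost at most $1$. Stopping it when its energy reaches $n$ gives densities in $\{C_0\le1\}$. They are uniformly integrable and converge a.s.\ to $L^q_T$. This proves (M), and so $S=\emptyset$ a.s.

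Suppose that (Q) fails, and take $A$ from Lemma \ref{jump}, 1). By compactness and Lemma \ref{penalty}, there is $Q\ll P$ with $Q(A)+C_0(Q)=U_0(1_A)=0$. Its density process vanishes at time $T$ on $A$. Let $\zeta$ be its first zero. On $A$, the kernel $q$ of $Q$ satisfies $\int_s^\zeta|q|^2dt=\infty$ for all $s<\zeta$. But $C_0(Q)=0$ gives $f(q)=0$ almost everywhere before $\zeta$, so $|q|^2\le4n\alpha^n$ there for every $n$. Hence $\zeta\in S$ on $A$, a contradiction.\qed

\begin{remark}
For finite $g$ there are exactly three cases. Under (M), every $\xi$ has one bounded solution. If (E) holds and (M) fails, then for every $\xi$ the initial values of the bounded solutions fill $(-\infty,U_0(\xi)]$. If (E) fails, the generic $\xi$ has no bounded solution and every other $\xi$ has infinitely many. The last case strengthens \cite[Theorem 3.1]{DHB}, which exhibits one terminal value without solution.
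\end{remark}

\section{The deterministic and Markovian cases.}

\subsection{Deterministic generators}

\begin{proposition}\label{det}
If $g=g(t,z)$ is deterministic, then {\rm(M)}, {\rm(E)} and $S=\emptyset$ are equivalent. In particular, {\rm(Q)} implies {\rm(M)}. If $g=g(z)$ is finite, all these conditions are equivalent to $\limsup_{|z|\to\infty}g(z)/|z|^2<\infty$.
\end{proposition}

\begin{proof}
Let $q$ be a control of cost at most $K$. The times $t$ with $\delta^q_t=0$ a.s.\ form an interval $[t^*,T]$. Suppose that $t^*>\ell\vee0$. Then some $[s,t^*]$ with $s<t^*$ is quadratic, and by (\ref{alpha}) the energy of $q$ on it is at most $4n(K+\int_s^{t^*}\alpha^n\,du)<\infty$. This bound is deterministic, so $\delta^q_s=0$, a contradiction. Hence $t^*\le\ell\vee0$.

If $S=\emptyset$, this is (M). If $S\ne\emptyset$, every control of bounded cost vanishing on $[0,\ell]$ has $\delta^q_0=0$, so (E) fails for $\sigma=\ell$. Finally, for $g=g(z)$ the $\alpha^n$ are constants. Either one of them is finite and (Q) holds, or $S=(0,T]$.
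\end{proof}

\begin{example}\label{ex1}
The generator $|z|^2/t$ satisfies (M) but not (Q). The BSDE is well posed, although $U_0$ is not strictly monotone and the infimum in (\ref{dual}) is not always attained.
\end{example}

\subsection{Generators depending on the Brownian motion}

In the next class, (M) becomes an integral test.

\begin{proposition}\label{test}
Let $g(t,z)=G(|B_t|,|z|)$, where $G(x,r)\ge0$ is nondecreasing in $x$ and convex in $r$, $G(x,0)=0$, and $G(x,r)\le c(x)(1+r^2)$ for a finite nondecreasing function $c\ge1$. Put
$$\rho(x)=\max\{r\in[0,1]\mid G(x,r)\le1\}.$$
Then {\rm(Q)} holds, and {\rm(M)} holds if and only if $\int_0^\infty\rho(x)\,dx=\infty$.
\end{proposition}

\begin{proof}
(Q) is clear, and $\rho$ is positive and nonincreasing. Suppose first that the integral diverges, and let $q$ be a control of cost at most $1$. Stop it at the time $\theta_n$ when its energy reaches $n$, and let $Q^n$ be the corresponding measure. Put $R_t=\int_0^{t\wedge\theta_n}|q|\,ds$. Let $W^*$ be the maximum of the norm of the $Q^n$-Brownian motion $B-\int_0^{\cdot\wedge\theta_n}q\,ds$. We have $|B|\le W^*+R$ and $\rho(|B|)|q|\le1+f(q)$. Therefore
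$$\int_{W^*}^{W^*+R_T}\rho(x)\,dx\le T+1 .$$
On $\{W^*\le w\}$ this bounds $\sup|B|$ by a constant $x(w)$. With $c=c(x(w))$, the energy up to $\theta_n$ is then at most $4c(cT+1)$. For $n$ larger than this number,
$$\delta^q_0\le Q^n(\theta_n<T)\le Q^n(W^*>w).$$
The last probability does not depend on $n$ and tends to $0$ as $w\to\infty$. So (M) holds.

Suppose now that the integral converges. Choose $N$ with $\rho(N)<1$ and $\int_N^\infty\rho\,dx<T/2$. For $x\ge N$ we have $G(x,\rho(x))=1$, so $r/\rho(x)-G(x,r)\le1$ for all $r\ge0$ by convexity. With $e_1$ the first unit vector, the control $q=1_{\{|B|\ge N\}}\,e_1/\rho(|B|)$ thus has cost at most $T$. If (M) held, then with $R=\int_0^\cdot|q|\,ds$ the process $W=B^1-R$ would be a $Q^q$-Brownian motion. With positive probability, $W\ge N$ on $[T/2,T]$. On this event $\rho(N+R_t)R'_t\ge1$ for almost every $t\in[T/2,T]$, whence $T/2\le\int_N^\infty\rho\,dx$. This is a contradiction.
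\end{proof}

\begin{example}\label{ex2}
For $1\le p\le2$ and $a\ge0$, the generator $(1+|B_t|)^a|z|^p$ satisfies (M) if and only if $a\le p$. So $(1+|B_t|)^2|z|$ satisfies (Q) but not (M). Adding $|z|^2/t$ to it decreases $f$, and gives a generator with $S=\emptyset$ that satisfies neither (Q) nor (M).
\end{example}

Our last result gives superquadratic generators for which every terminal value is solvable.

\begin{proposition}\label{avoid}
If $P(\ell=\sigma)=0$ for every stopping time $\sigma$, then {\rm(E)} holds.
\end{proposition}

\begin{proof}
We have $P(\ell\ge\sigma)=P(\ell>\sigma)$, so Lemma \ref{loss} gives (E) with $K=2$.
\end{proof}

\begin{example}\label{ex3}
Let $d=1$ and $g(t,z)=(T-t-|B_t|)^+|z|^4$. The set $S$ contains $\{t>0\mid|B_t|<T-t\}$ and is contained in its closure. Since $B_T\ne0$ a.s., we have $0<\ell<T$ and $|B_\ell|=T-\ell$. Let $\sigma$ be a stopping time. On $\{\sigma<T,\ |B_\sigma|=T-\sigma\}$, the strong Markov property and the law of the iterated logarithm give times $t>\sigma$ with $|B_t|<T-t$. Thus $P(\ell=\sigma)=0$.

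So (E) holds although $S\ne\emptyset$. Every $\xi\in L^\infty$ has infinitely many bounded solutions, while $U(\xi)$ is not always one of them. In contrast, for $(T/2-t)^+|z|^4$ the generic $\xi$ has no bounded solution, by Proposition \ref{det}.
\end{example}

\begin{remark}
Conditions (M) and (E) cannot be replaced by conditions on the individual paths of $g$. The generator $(1+|B_t|)^2|z|$ violates (M), but each of its paths, viewed as a deterministic generator, satisfies (M). The generator of Example \ref{ex3} satisfies (E), but none of its paths does.
\end{remark}

\begin{remark}
Finiteness of $g$ is needed where it is assumed in Theorem \ref{main}. If $g(z)=0$ for $|z|\le1$ and $g(z)=\infty$ otherwise, all bounded solutions are martingales. So $\xi=0$ has exactly one, although (M) fails. Next, modify Example \ref{ex3} by putting $g(t,z)=\infty$ when $|B_t|<T-t$ and $z\ne0$. Then $\ell$ is unchanged and (E) holds. But every bounded solution is a martingale that is constant near time $0$, so $\xi=\sin B_T$ has none. We do not have a criterion for existence alone when $g$ takes infinite values.
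\end{remark}

\end{document}
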